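\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dH}{d_{\mathbb H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Random walks on unimodular hyperbolic embeddings]{Random walks on hyperbolic embeddings of unimodular random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an ergodic nonamenable unimodular random graph of finite expected degree, with a locally finite unimodular embedding in the hyperbolic plane. We prove that the simple random walk on $G$ converges to the circle at infinity, that its limit has no atoms, and that the circle is the Poisson boundary of $G$. Nothing is assumed about the lengths of the edges. For circle packings of triangulations, this solves the problem of Angel, Hutchcroft, Nachmias and Ray of removing their second moment assumption. We answer two more of their questions. The walk on every nonamenable unimodular planar map of finite expected degree has positive speed in the graph metric. The circle packing of a hyperbolic unimodular triangulation has finite Dirichlet energy if the degree has a finite moment of order $3/2$, and no smaller exponent suffices.
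\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Brownian motion in the hyperbolic plane $\HH^2$ escapes at linear speed and converges to a point at infinity, and every bounded harmonic function is the expectation of a function of this point. Benjamini and Tim\'ar \cite{BT} showed that a one-ended nonamenable unimodular planar graph of finite expected degree can be drawn in $\HH^2$ so that the Mass Transport Principle applies to the drawing as well as to the graph. We use these {\it unimodular embeddings} for a question that they do not consider: does the random walk on the graph behave like Brownian motion?

For circle packings of triangulations, Angel, Hutchcroft, Nachmias and Ray \cite{AHNR1} proved that it does, provided that the degree of the root has a finite second moment. They posed the problem of reducing this assumption. They also asked about other embeddings, such as the conformal one, where the obstacle is to prove that the walk converges. Our first theorem settles both points. We identify $\HH^2$ with the unit disk $\D$, write $\dH$ for its metric, $z(v)$ for the location of a vertex $v$, and $(X_n)$ for the simple random walk.

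\begin{theorem}\label{main}
Let $G$ be an ergodic nonamenable unimodular random graph of finite expected degree, with a locally finite unimodular embedding in $\HH^2$. The following hold almost surely.
\begin{itemize}
\item[(i)] The curve traced by the walk converges to a point $\Xi\in\partial\D$.
\item[(ii)] Given the embedded graph, the law of $\Xi$ has no atoms, and its support is the set of accumulation points of the vertices.
\item[(iii)] Every bounded harmonic function on $G$ has the form $v\mapsto E_v\,\phi(\Xi)$ for a bounded Borel function $\phi$ on $\partial\D$.
\item[(iv)] $\liminf_n \dH(z(X_0),z(X_n))/n>0$.
\end{itemize}
\end{theorem}

The edges may be arbitrary curves, and a step of the walk may have infinite expected length and infinite entropy. The assumption on the degree cannot be dropped (Example \ref{infinitemean}). By \cite{BT}, every one-ended simple planar graph satisfying the other assumptions has an embedding to which the theorem applies. For triangulations we obtain the following.

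\begin{corollary}\label{packing}
Let $G$ be an ergodic unimodular CP hyperbolic plane triangulation of finite expected degree, circle packed in $\D$. Almost surely, the circles visited by the walk converge to a point of $\partial\D$, and their Euclidean radii decay at least exponentially fast. The law of the limit has full support and no atoms, and it realizes the Poisson boundary of $G$.
\end{corollary}

When degrees are unbounded, linear escape in $\HH^2$ does not by itself give linear escape in the graph metric $d_G$. Whether the latter holds for all nonamenable unimodular planar maps of finite expected degree is asked in Section 9 of \cite{AHNR2}. We answer this through an exact formula for the growth of the free effective resistance $R^F$ along the walk.

\begin{theorem}\label{speed}
Let $(G,o)$ be an ergodic unimodular random graph of finite expected degree, and let $\mathfrak F$ be its free uniform spanning forest. Almost surely,
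\[
\lim_{n\to\infty}\frac{d_G(X_0,X_n)}n\ \geq\ \lim_{n\to\infty}\frac{R^F(X_0,X_n)}n\ =\ \beta:=\frac{\E\deg_{\mathfrak F}(o)-2}{\E\deg(o)} .
\]
If $G$ is a nonamenable unimodular planar map, then $\beta>0$, so the walk has positive speed.
\end{theorem}

The inequality is an equality for trees, where $R^F=d_G$.

Another problem in \cite{AHNR1} asks whether the Euclidean centers of the circles always form a function of finite Dirichlet energy, and suggests this as a route to Corollary \ref{packing}. The answer is no, and the critical moment is $3/2$.

\begin{theorem}\label{energy}
The circle packing of a unimodular CP hyperbolic plane triangulation
\begin{itemize}
\item has finite Dirichlet energy almost surely if $\E\deg(o)^{3/2}<\infty$,
\item may have infinite Dirichlet energy almost surely, even though $\E\deg(o)^p<\infty$ for every $p<3/2$.
\end{itemize}
\end{theorem}

Finally, under the second moment assumption it is shown in \cite{AHNR1} that the hyperbolic speed is finite, and almost surely equal to the decay rate of the Euclidean radii $r(X_n)$. The next theorem shows how much of this statement survives under weaker assumptions.

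\begin{theorem}\label{rates}
Let $G$ be as in Corollary \ref{packing}.
\begin{itemize}
\item[(i)] If $\E[\deg(o)\log\deg(o)]<\infty$, then $\dH(z(X_0),z(X_n))/n$ converges almost surely to a constant $\ell\in(0,\infty)$, and $-\frac1n\log r(X_n)\to\ell$ in probability.
\item[(ii)] Without this assumption, $\dH(z(X_0),z(X_n))/n$ may be almost surely unbounded.
\item[(iii)] The sequence $-\frac1n\log r(X_n)$ may be almost surely unbounded, even though $\E\deg(o)^p<\infty$ for every $p<2$.
\end{itemize}
\end{theorem}

\subsection{Definitions}

Our random graphs are infinite, connected and locally finite. Loops and parallel edges are allowed, except in a {\it plane triangulation}, by which we mean a simple one-ended triangulation of the plane. We write $P_v$ and $E_v$ for the law and expectation of the walk started at $v$ in a fixed graph, and $p_n$ for its transition probabilities. The {\it Dirichlet energy} $\cE(f)$ is the sum of $|f(u)-f(v)|^2$ over all edges $uv$.

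A random rooted graph $(G,o)$, possibly with decorations, is {\it unimodular} if it satisfies the Mass Transport Principle (MTP):
\[
\E\sum_v f(G,o,v)=\E\sum_v f(G,v,o)
\]
for every nonnegative Borel function $f$ of the isomorphism class of the doubly rooted decorated graph. It is {\it ergodic} if all events that do not depend on the root are trivial. It is {\it amenable} if for every $\varepsilon>0$ it has a unimodular decoration by a set $U$ of vertices such that $\Pp(o\in U)<\varepsilon$ and all components of $G\setminus U$ are finite. Otherwise it is {\it nonamenable}. A {\it planar map} is a graph decorated with the cyclic orders of the edges around the vertices in a planar drawing.

An {\it embedding} in $\HH^2$ draws the vertices as distinct points and the edges as simple curves that meet only at common endpoints. It is {\it locally finite} if every compact set meets finitely many edges. Following \cite{BT}, it is {\it unimodular} if the drawing, taken up to isometries of $\HH^2$, is a unimodular decoration. Further geometric decorations, such as subsets of $\partial\D$, are taken together with the drawing, up to a common isometry.

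We use the following standard facts from \cite{AL}. A property that holds almost surely at the root holds almost surely at every vertex. Unimodularity is preserved when we add a random decoration by a rule that ignores the root and respects isomorphisms and isometries. It is also preserved when we condition on an event that does not depend on the root, or pass to an ergodic component. If $G$ is ergodic, none of these operations changes the law of $G$ itself, so we may always assume that the decorated graph is ergodic too. Let $\hat\Pp$ be the law biased by $\deg(o)$; it has the same null sets as $\Pp$. Under $\hat\Pp$, the decorated graph together with the walk from $o$ is stationary and ergodic for the shift along the walk.

By He and Schramm \cite{HS1,HS2}, a plane triangulation is the tangency graph of a locally finite circle packing whose carrier is either the plane or $\D$, and only one of these occurs. In the second case it is {\it CP hyperbolic}, and the packing is unique up to isometries of $\HH^2$. Joining the hyperbolic centers $z(v)$ by geodesics therefore gives a locally finite unimodular embedding when the triangulation is unimodular \cite{AHNR1,BT}. An ergodic unimodular plane triangulation of finite expected degree is CP hyperbolic if and only if it is nonamenable, and if and only if $\E\deg(o)>6$ \cite{AHNR1}.

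Let $D_v$ be the disk of $v$, with hyperbolic radius $\rho(v)$ and Euclidean radius $r(v)$. We normalize the packing by $z(o)=0$. Then
\begin{equation}\label{radius}
\sum_v r(v)^2\leq1,\qquad r(v)=\frac{\sinh\rho(v)}{\cosh \dH(0,z(v))+\cosh\rho(v)} .
\end{equation}
The disk $D_v$ is covered by the $\deg(v)$ geodesic triangles at $v$, each of area less than $\pi$. Hence $2\pi(\cosh\rho(v)-1)\leq\pi\deg(v)$, and
\begin{equation}\label{area}
e^{\rho(v)}\leq2\deg(v).
\end{equation}
The {\it Dirichlet energy of the packing} is the energy of the Euclidean centers, $\sum_{uv}(r(u)+r(v))^2$. It is finite if and only if $\sum_v\deg(v)r(v)^2<\infty$.

\begin{example}\label{infinitemean}
Take the regular drawing of the $7$-regular triangulation and its wired uniform spanning forest, whose trees are one-ended \cite{LP}. Let $n(v)$ be the number of descendants of $v$, including $v$. Replace the edge from $v$ to its parent by $m(v)=4^{n(v)}(7+\sum_u m(u))$ parallel edges, the sum being over the children of $v$. From $v$, the walk fails to step to the parent with probability at most $4^{-n(v)}$. So with probability at least $2/3$ it follows the ancestral line of its starting point forever. Thus (i) and (ii) of Theorem \ref{main} cannot both hold for this graph, whose expected degree is infinite.
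\end{example}

\subsection{Connections to past research}

For CP hyperbolic triangulations of bounded degree, Benjamini and Schramm \cite{BS} proved that the walk converges to $\partial\D$, using the finiteness of the Dirichlet energy. Angel, Barlow, Gurel-Gurevich and Nachmias \cite{ABGN} identified $\partial\D$ with the Poisson boundary. Georgakopoulos \cite{Ge} proved the corresponding theorem for square tilings, and Hutchcroft and Peres \cite{HP} found a common proof. Convergence and positive speed for the hyperbolic Poisson--Delaunay triangulation are due to Benjamini, Paquette and Pfeffer \cite{BPP}.

The work closest to ours is \cite{AHNR1}. There the second moment is used to compare the radii of neighboring circles along the walk. We do not estimate the steps of the walk at all. Instead we run a second walk on a subgraph where the embedding has bounded geometry, show that the first walk eventually avoids its path, and use such paths as barriers. Random walk paths also serve as separating curves in \cite{BCG}. Several of our auxiliary steps adapt known arguments. Lemma \ref{nofinite}, the use of stationarity to exclude atoms, and the use of mass transport to find the support come from \cite{AHNR1}. Lemma \ref{core} is a version of a theorem of Benjamini, Lyons and Schramm \cite{BLS}; see also \cite{AL}. The identification of the Poisson boundary, once convergence is known, follows \cite{AHNR1,HP}, and Lemma \ref{entropy} uses Furstenberg's boundary entropy, as in \cite{KV}.

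Positive speed in the graph metric was known for nonamenable unimodular graphs of at most exponential volume growth; see \cite{BLS,BC,AHNR2}. Theorem \ref{speed} needs no growth assumption. Harmonic maps to Hilbert space are a known source of diffusive lower bounds \cite{LeP}. We get a linear bound because, for the map given by harmonic Dirichlet functions, the {\it square} of the Hilbert distance is at most the graph distance.

\section{Barriers in unimodular embeddings of nonamenable graphs}

In this section and the next, $G$ and its embedding are as in Theorem \ref{main}.

\begin{lemma}\label{nofinite}
No unimodular decoration of the embedded graph is, with positive probability, a nonempty finite subset of $\partial\D$.
\end{lemma}

\begin{proof}
Otherwise, condition on this event and choose one point of the set uniformly. Use the upper half-plane model with this point at $\infty$. The drawing is then determined up to dilations, horizontal translations and reflections in vertical lines.

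Fix $R\geq1$, and let $\theta$ and $\theta_k$, $k\in\Z$, be independent and uniform in $[0,1]$. Cut the half-plane along the horizontal lines at heights $y_k=e^{R(k+\theta)}$. Cut the strip between heights $y_k$ and $y_{k+1}$ along vertical segments at the abscissas $Ry_{k+1}(j+\theta_k)$, $j\in\Z$. The law of this partition is invariant under the maps just listed, so it is a unimodular decoration. Each part is bounded in $\HH^2$, so it contains finitely many vertices. Two given points $w,w'$ are separated with probability at most
\[
\frac1R\Bigl(\Bigl|\log\frac{\operatorname{Im}w}{\operatorname{Im}w'}\Bigr|+\frac{|\operatorname{Re}w-\operatorname{Re}w'|}{\operatorname{Im}w}\Bigr).
\]
Let $U$ be the set of vertices with a neighbor in another part. The components of $G\setminus U$ are finite, and $\Pp(o\in U)\to0$ as $R\to\infty$ by dominated convergence. This contradicts nonamenability.
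\end{proof}

Call a vertex $v$ {\it $M$-tame} if $\deg(v)\leq M$, all edges at $v$ are drawn within distance $M$ of $z(v)$, and no other vertex lies within distance $1/M$ of $z(v)$. Every vertex is $M$-tame for all large $M$. By comparing areas,
\begin{equation}\label{count}
\text{a ball of radius $R$ in $\HH^2$ contains at most $C_Me^R$ $M$-tame vertices.}
\end{equation}

\begin{lemma}\label{core}
There are $M,\delta>0$ and a unimodular decoration by an almost surely nonempty set $W$ of $M$-tame vertices, such that every finite $S\subset W$ is joined to $W\setminus S$ by at least $\delta|S|$ edges.
\end{lemma}

\begin{proof}
Take an $\varepsilon$ for which the definition of amenability fails, and let $\delta=\varepsilon/2$. Choose $M$ so that the set $W_0$ of $M$-tame vertices satisfies $\Pp(o\notin W_0)<\delta$. Let $(k_n)$ be a sequence that takes every positive integer value infinitely often.

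Call a finite nonempty connected $S\subset W_n$ {\it thin in $W_n$} if fewer than $\delta|S|$ edges join it to $W_n\setminus S$. Give independent uniform labels to the thin sets of size $k_n$, and remove each one whose label exceeds the labels of all others that intersect it. Let $W_{n+1}$ be what remains, and let $W=\bigcap_nW_n$. A thin set of size $k_n$ is removed with conditional probability bounded below in terms of $k_n$ and $M$. A set that is thin in $W$ would be thin in $W_n$ for all large $n$, and would almost surely have been removed. So $W$ has no thin sets. The stated inequality follows by splitting $S$ into components.

Let $U$ consist of the vertices outside $W_0$ and, for each set $S$ removed from some $W_n$, the vertices of $S$ with a neighbor in $W_n\setminus S$. Since $|U\cap S|<\delta|S|$, the MTP gives $\Pp(o\in U)<\varepsilon$. If $W$ is empty, then every component of $G\setminus U$ lies in a single removed set, and is finite. Hence $\Pp(W\neq\emptyset)>0$, and we condition on this event.
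\end{proof}

An infinite path {\it lands at} $\xi\in\partial\D$ if the curve formed by its edges converges to $\xi$. A {\it ray} is an infinite self-avoiding path. A path that lands at $\xi$ visits each vertex finitely often, and its loop-erasure is a ray landing at $\xi$. A {\it barrier} is a ray that lands at some point, and that the walk on $G$, from any starting vertex, almost surely visits only finitely many times.

\begin{proposition}\label{barriers}
The graph $G$ is transient. There is a unimodular decoration by an infinite closed set $\Lambda\subset\partial\D$ such that, almost surely, the landing points of some countable family of barriers form a dense subset of $\Lambda$.
\end{proposition}

\begin{proof}
Take $W$ from Lemma \ref{core}. The graph induced on $W$ has bounded degrees and a positive isoperimetric constant. By Cheeger's inequality \cite[Chapter 6]{LP}, its transition operator has norm $\lambda<1$ on the degree-weighted $\ell^2$ space, and
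\begin{equation}\label{hardy}
\sum_{v\in W}f(v)^2\leq C\,\cE(f)\qquad\text{for every finitely supported $f$ on $G$.}
\end{equation}
In particular $G$ is transient.

Let $(Y_n)$ be the simple random walk on this induced graph, started at $y\in W$. Its $n$-step transition probabilities are at most $C\lambda^n$. By \eqref{count} and the Borel--Cantelli lemma, $\dH(z(y),z(Y_n))\geq cn$ for all large $n$, if $0<c<\log(1/\lambda)$. The $n$th edge of $Y$ is drawn within distance $M$ of $z(Y_n)$, so its Euclidean diameter decays exponentially. Hence $Y$ almost surely lands at a point of $\partial\D$.

Let $\Gamma_W(y,\cdot)$ be the Green function of $Y$, and let $\Gamma(x,\cdot)$ be that of an independent walk $X$ on $G$ started at $x$. Since $\lambda<1$, we have $\Gamma_W(y,\cdot)\in\ell^2(W)$. For a finite set $\Omega\ni x$, let $g_\Omega(v)$ be the expected number of visits of $X$ to $v$ before leaving $\Omega$, divided by $\deg(v)$. Then $\cE(g_\Omega)=g_\Omega(x)\leq\Gamma(x,x)<\infty$. Apply \eqref{hardy} to $g_\Omega$ and let $\Omega$ increase to $V(G)$. As the degrees in $W$ are at most $M$, we get $\Gamma(x,\cdot)\in\ell^2(W)$. Therefore the expected number of pairs $(m,n)$ with $X_m=Y_n$ is
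\[
\sum_{v\in W}\Gamma(x,v)\,\Gamma_W(y,v)<\infty .
\]
By Fubini's theorem, the loop-erasure of $Y$ is almost surely a barrier.

Let $\Lambda$ be the closure of the union, over $y\in W$, of the supports of the laws of the landing point of $Y$. Every open arc that meets $\Lambda$ contains a point of $\Lambda$ at which a barrier lands. Choosing one barrier for each such arc in a countable base gives the required family. The set $\Lambda$ is nonempty, so it is infinite by Lemma \ref{nofinite}.
\end{proof}

Planarity enters through the following observation.

\begin{lemma}\label{crosscut}
Let $\gamma,\gamma'$ be rays landing at distinct points $\xi,\xi'$. There is a finite set $F$ of vertices with the following property. For every vertex $v$, one of the two closed arcs between $\xi$ and $\xi'$ contains the accumulation points in $\partial\D$ of all paths from $v$ that avoid $\gamma\cup\gamma'\cup F$.
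\end{lemma}

\begin{proof}
The two rays have disjoint tails. Let $F$ be the vertex set of a shortest path between these tails. Then $\gamma\cup\gamma'\cup F$ contains a self-avoiding biinfinite path, drawn as a simple curve from $\xi$ to $\xi'$. This curve splits $\D$ into two Jordan domains, whose closures meet $\partial\D$ in the two arcs. A path that avoids its vertices stays in one of the domains.
\end{proof}

\section{The boundary of a unimodular embedding}

\begin{proposition}\label{convergence}
The walk on $G$ almost surely lands at a point $\Xi$. The law $\nu_v$ of $\Xi$ under $P_v$ almost surely has no atoms.
\end{proposition}

\begin{proof}
Let $\cA$ be the set of accumulation points, as time tends to infinity, of the curve traced by the walk. It is nonempty, compact and connected. By transience and local finiteness it lies in $\partial\D$. So it is a point, a closed arc, or the whole circle.

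Take $\Lambda$ and the barriers from Proposition \ref{barriers}. Almost surely, the walk visits each of these barriers and each finite set only finitely often. Suppose that the interior of $\cA$ in $\partial\D$ contains two points of $\Lambda$. Then it contains distinct landing points $\xi,\xi'$ of two of the barriers. By Lemma \ref{crosscut}, $\cA$ lies in a closed arc with endpoints $\xi$ and $\xi'$, which is absurd. So the interior of $\cA$ contains at most one point of $\Lambda$. In particular $\cA\neq\partial\D$.

Partition $\partial\D$ into {\it cells}: the single points of $\Lambda$, and the components of $\partial\D\setminus\Lambda$, which we call {\it gaps}. We have shown that $\cA$ contains at most three points of $\Lambda$ and meets at most two gaps. For a cell $J$ let
\[
h_J(v)=P_v(\cA\cap J\neq\emptyset).
\]
These functions are harmonic, and the sum of any finitely many of them is at most $5$. Hence $a(v)=\max_Jh_J(v)$ is attained.

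We claim that almost surely all the $h_J$ vanish. Suppose not. By L\'evy's zero-one law, $h_J(X_n)\to1$ almost surely on the event that $\cA$ meets $J$. So $a(X_n)\to1$ with positive probability. The sequence $a(X_n)$ is stationary under $\hat\Pp$, so Poincar\'e recurrence gives $\Pp(a(o)=1)>0$. If $h_J(o)=1$, then $h_J\equiv1$ by the maximum principle. Thus, with positive probability, there are between one and five cells with $h_J\equiv1$. Their endpoints, a one-point cell being its own endpoint, form a nonempty finite set that does not depend on the root. This contradicts Lemma \ref{nofinite}.

There are countably many gaps, so almost surely $\cA\subset\Lambda$. Then $\cA$ is finite and connected, hence a single point $\Xi$. Since $h_J\equiv0$ for every cell, $\Xi$ has no atoms.
\end{proof}

The measures $\nu_v$ are mutually absolutely continuous, because
\begin{equation}\label{markov}
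\nu_u\geq p_n(u,v)\,\nu_v\qquad\text{for all $u,v,n$.}
\end{equation}

\begin{lemma}\label{support}
Their common support $K$ is almost surely the set of accumulation points of the vertices.
\end{lemma}

\begin{proof}
Clearly every point of $K$ is such an accumulation point. The set $K$ is infinite and does not depend on the root. For a vertex $v$, let $\pi(v)$ be the point closest to $z(v)$ in the hyperbolic convex hull of $K$. Let $v$ send mass $1$, split equally among the vertices closest to $\pi(v)$. By the MTP, almost surely every vertex receives finite mass.

Suppose that distinct vertices $v_k$ converge to $\xi\in\partial\D\setminus K$. The geodesic joining the endpoints of the component of $\xi$ in $\partial\D\setminus K$ bounds the hull, and for large $k$ the point $\pi(v_k)$ is the orthogonal projection of $z(v_k)$ to this geodesic. These projections converge in $\HH^2$. So all the mass sent by the $v_k$ goes to a finite set of vertices, a contradiction.
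\end{proof}

\begin{proposition}\label{poisson}
Almost surely, every shift-invariant event for the walk on $G$ agrees, up to a null set, with an event of the form $\{\Xi\in B\}$ with $B$ Borel.
\end{proposition}

\begin{proof}
Fix the embedded graph and a barrier $\gamma'$, landing at $\xi'$. Let $A$ be a shift-invariant event and $h(v)=P_v(A)$, so that $h(X_n)\to\mathbf 1_A$ almost surely. Let $N$ be the set of landing points of paths along which $h$ tends to $0$. It is an analytic set, so it agrees with a Borel set up to a $\nu_o$-null set. Outside $A$ we have $\Xi\in N$ almost surely. It remains to prove that on $A$ we have $\Xi\notin N$ almost surely.

Let $U_n$ be the $\nu_{X_n}$-measure of the counterclockwise arc from $\xi'$ to $\Xi$. Given $X_n$, the point $\Xi$ has the atomless law $\nu_{X_n}$, so $U_n$ is uniform in $[0,1]$. By Fatou's lemma, $U_n\in[\varepsilon,1-\varepsilon]$ infinitely often with probability at least $1-2\varepsilon$. Hence almost surely
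\begin{equation}\label{uniform}
\limsup_n\,\min(U_n,1-U_n)>0 .
\end{equation}
For every finite set $F$, the walk visits $\gamma'\cup F$ finitely often. By L\'evy's zero-one law, almost surely $P_{X_n}(\text{hit }\gamma'\cup F)\to0$ for all finite $F$ simultaneously.

Consider a trajectory with these properties for which $h(X_n)\to1$ and $\Xi\in N\setminus\{\xi'\}$. There is a ray $\gamma$ landing at $\Xi$ on which $h\leq1/2$. By optional stopping, $P_v(\text{hit }\gamma)\leq2(1-h(v))$ for every $v$. With $F$ from Lemma \ref{crosscut},
\[
\min(U_n,1-U_n)\leq P_{X_n}(\text{hit }\gamma\cup\gamma'\cup F)\longrightarrow0,
\]
contradicting \eqref{uniform}.
\end{proof}

\begin{lemma}\label{entropy}
There is $a>0$ with the following property. If $S_n$ are sets of vertices determined by the rooted decorated graph, and almost surely $|S_n|\leq e^{an}$ for all large $n$, then almost surely $X_n\notin S_n$ for all large $n$.
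\end{lemma}

\begin{proof}
Let $\psi_n=\log\frac{d\nu_{X_n}}{d\nu_{X_{n-1}}}(\Xi)$. This sequence is stationary and ergodic under $\hat\Pp$. Given the graph and $X_1$, the point $\Xi$ has law $\nu_{X_1}$. Since $t\log t\geq-1/e$, the negative part of $\psi_1$ is integrable. Its mean $\eta\in[0,\infty]$ is the expected relative entropy of $\nu_{X_1}$ with respect to $\nu_{X_0}$.

If $\eta=0$, then all the $\nu_v$ are equal. Then $\nu_o(B)=\nu_{X_n}(B)\to\mathbf 1_B(\Xi)$ for every Borel set $B$, so $\nu_o$ is a point mass, contrary to Proposition \ref{convergence}. So we can choose $0<a<a'<\eta$. By \eqref{markov} and the ergodic theorem, almost surely
\[
p_n(o,X_n)\leq e^{-(\psi_1+\dots+\psi_n)}\leq e^{-a'n}\qquad\text{for all large $n$.}
\]
Finally, $P_o(X_n\in S_n,\ p_n(o,X_n)\leq e^{-a'n})\leq|S_n|e^{-a'n}$ is summable.
\end{proof}

\section{Effective resistance along the walk}

Here $G$ is any ergodic unimodular random graph of finite expected degree. We recall some facts from \cite[Chapters 9 and 10]{LP}. Let $\mathbf D$ be the Hilbert space of functions of finite energy modulo constants, and let $\mathbf D_0$ be the closure of the finitely supported functions. The orthogonal complement of $\mathbf D_0$ is the space $\mathbf{HD}$ of harmonic functions in $\mathbf D$. The free and wired effective resistances $R^F(x,y)$ and $R^W(x,y)$ are the squared norms of the functional $f\mapsto f(x)-f(y)$ on $\mathbf D$ and on $\mathbf D_0$. The function $R^F$ is a metric, and $R^W\leq R^F\leq d_G$. An edge $xy$ belongs to the free and wired uniform spanning forests with probabilities $R^F(x,y)$ and $R^W(x,y)$. We also use that the expected degree of the root in the wired forest is $2$ \cite[Section 7]{AL}.

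\begin{proposition}\label{resistance}
Almost surely $R^F(X_0,X_n)/n\to\beta$. Moreover, $\beta>0$ if with positive probability $G$ has a nonconstant harmonic function of finite energy.
\end{proposition}

\begin{proof}
Let $k_x\in\mathbf{HD}$ represent the functional $h\mapsto h(x)-h(o)$ on $\mathbf{HD}$. By orthogonality,
\begin{equation}\label{kernel}
\|k_x-k_y\|^2=R^F(x,y)-R^W(x,y).
\end{equation}
The map $x\mapsto k_x$ is harmonic, because its inner product with each $h\in\mathbf{HD}$ is. So, given $G$, the sequence $k_{X_n}$ is a martingale with bounded increments. Orthogonality of the increments and stationarity give
\[
\hat\E\,\|k_{X_n}-k_{X_0}\|^2=n\,\hat\E\,\|k_{X_1}-k_{X_0}\|^2
=n\,\frac{\E\sum_{e}\bigl(R^F(e)-R^W(e)\bigr)}{\E\deg(o)}=\beta n,
\]
where the sum is over the edges at $o$. If $\beta=0$, then almost surely $k_x=k_y$ for all neighbors $x,y$, so $\mathbf{HD}$ is trivial. This proves the second claim.

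By Kingman's subadditive ergodic theorem, $R^F(X_0,X_n)/n$ converges to a constant, almost surely and in $L^1(\hat\Pp)$. If $G$ is recurrent, this constant is $0$, and so is $\beta$, since $\mathbf{HD}$ is trivial. If $G$ is transient, let $g(x)<\infty$ be the resistance from $x$ to infinity. We have $f(x)^2\leq g(x)\cE(f)$ for finitely supported $f$, so $R^W(x,y)\leq2g(x)+2g(y)$. By stationarity, $R^W(X_0,X_n)/n\to0$ in probability, and also in $L^1$, since it is at most $1$. Now \eqref{kernel} shows that the constant is $\beta$.
\end{proof}

\section{Circle packings with heavy-tailed degrees}

\begin{proposition}\label{finiteenergy}
For a unimodular CP hyperbolic plane triangulation with $\E\deg(o)^{3/2}<\infty$, almost surely $\sum_v\deg(v)r(v)^2<\infty$.
\end{proposition}

\begin{proof}
Let $A(v)=e^{\rho(v)}\sqrt{\deg(v)}$. By \eqref{area}, $1\leq A(v)\leq2\deg(v)^{3/2}$. Fix $\delta>0$, and let every vertex $u$ with $\rho(u)\geq\delta$ send to every $v$ the mass
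\[
\min\bigl(1,\ A(v)^2e^{-2\dH(z(u),z(v))}\bigr).
\]
The disks have disjoint interiors, so at most $C_\delta e^{j}$ senders lie within distance $j+1$ of $z(v)$. Thus $v$ receives at most
\[
C_\delta\sum_{j\geq0}e^j\min\bigl(1,A(v)^2e^{-2j}\bigr)\leq C'_\delta A(v),
\]
which has finite expectation at the root. By the MTP, the root almost surely sends finite mass. By \eqref{radius}, $r(v)\leq e^{\rho(v)-\dH(0,z(v))}$. Hence $\sum_v\min(1,\deg(v)r(v)^2)<\infty$ almost surely on the event $\rho(o)\geq\delta$. Only finitely many terms of this series are truncated, so we may drop the minimum. Let $\delta\to0$.
\end{proof}

All our counterexamples come from triangulations with independent degrees. Let $q$ be a probability distribution on $\{7,8,\dots\}$, and write $\bar q(x)=q([x,\infty))$. We build $T=T(q)$ as an increasing union of triangulated disks $B_k$ with boundary cycles $L_k$. Let $L_0=\{o\}$, sample $\deg(o)$ from $q$, and let $B_1$ be the wheel around $o$, with a distinguished spoke $(o,o')$. Given $B_k$, assign independent degrees with law $q$ to the vertices of $L_k$. Attach a triangle with a new apex to each edge of $L_k$. Then close the remaining angle at each $v\in L_k$ by a fan of triangles, so that $v$ gets its assigned degree. The result is $B_{k+1}$.

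By induction, a vertex of $L_k$ has two neighbors in $L_k$, and either one neighbor or two adjacent neighbors in $L_{k-1}$, its {\it parents}. So there is always room for the fan, $T$ is a plane triangulation, and $L_k$ is the sphere of radius $k$ around $o$. Conversely, every plane triangulation with degrees at least $7$ and a distinguished oriented edge arises in this way. Indeed, running the construction with the degrees read from it produces a covering of it, and the plane is simply connected.

\begin{lemma}\label{iid}
The law of $(T,o)$ biased by $1/\deg(o)$ is unimodular. Under this law, $\E\deg(o)^p<\infty$ if and only if $\sum_dq(d)d^{p-1}<\infty$.
\end{lemma}

\begin{proof}
The probability of a given outcome of $B_{n+1}$ is the product of $q(\deg v)$ over its interior vertices. So the law of $T$ is unchanged when the distinguished edge is rotated around $o$. We show that it is also unchanged when this edge is reversed.

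Fix $n\geq1$ and an outcome $t$ of $T$. Let $S$ be the set of vertices of $t$ within distance $n$ of $o'$. Then $S$ contains $o$, and it contains the parents of each $v\in S$. This is clear if $v$ is within distance $n$ of $o$. Otherwise $v\in L_{n+1}$, and the next vertex on a geodesic from $v$ to $o'$ is a parent at distance $n-1$ from $o'$; the other parent, if any, is adjacent to it.

A vertex is specified by its two parents, or by its single parent and its position in the fan. So, as long as the vertices of $S$ in earlier layers have received their degrees from $t$, the vertices of $S$ in the next layer have well-defined, distinct counterparts in $T$, whose degrees are sampled afresh. With probability $\prod_{v\in S}q(\deg_tv)$ all of them receive their degrees from $t$, and then the balls of radius $n+1$ around $o'$ in $T$ and $t$ agree. This bounds from below the probability of each possible ball around $o'$. The bounds sum to $1$, as they are the probabilities of the outcomes of $B_{n+1}$. So they are equalities, which proves invariance under reversal.

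Thus $(T,o)$ is reversible, and biasing by $1/\deg(o)$ makes it unimodular \cite{AL,BC}. The degree of the root then has law proportional to $q(d)/d$.
\end{proof}

In particular, the unimodular law has finite expected degree for every $q$. Its ergodic components have expected degree at least $7$, so they are nonamenable and CP hyperbolic. We will prove almost sure statements under the original law of $T$, which has the same null sets.

\begin{lemma}\label{lower}
There are absolute constants $\rho_0,C>0$ such that, in the packing of $T$, every vertex satisfies $\rho(v)\geq\rho_0$ and $\rho(v)\geq\log\deg(v)-C$.
\end{lemma}

\begin{proof}
Suppose that all neighbors of $v$ have hyperbolic radius at least $s$. Shrink them to radius $s$, keeping them tangent to $D_v$. They then subtend disjoint angles at $z(v)$, so
\begin{equation}\label{angle}
\deg(v)\arcsin\frac{\sinh s}{\sinh(\rho(v)+s)}\leq\pi .
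\end{equation}
Since $7\arcsin(9/19)>\pi$, there is $\rho_0>0$ such that any $v$ with $\rho(v)<\rho_0$ has a neighbor of radius less than $0.9\rho(v)$. Iterating gives infinitely many disks in a bounded set, contrary to local finiteness. So $\rho\geq\rho_0$ everywhere. The second bound is \eqref{angle} with $s=\rho_0$.
\end{proof}

A finite triangulated disk has a {\it maximal packing} in $\D$, in which the boundary vertices are represented by horodisks. We use the Schwarz--Pick lemma of Beardon and Stephenson \cite{BeS}: in any packing of the same triangulation in $\D$, the hyperbolic distance between the centers of two interior vertices is at most their distance in the maximal packing.

\begin{proposition}\label{infiniteenergy}
If $\bar q(x)\asymp x^{-1/2}$, then almost surely $\sum_v\deg(v)r(v)^2=\infty$ in the packing of $T$.
\end{proposition}

\begin{proof}
Consider the maximal packing of $B_k$, with $o$ centered at $0$. For $v\in L_k$ let $s_v$ be the Euclidean radius of the horodisk of $v$. These numbers are determined by $B_k$. The horodisks form a connected chain that surrounds $0$ and touches $\partial\D$, so
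\begin{equation}\label{chain}
\sum_{v\in L_k}s_v\geq1/2 .
\end{equation}

We claim that $r(v)\geq cs_v$ for an absolute constant $c>0$. The interstice between three mutually tangent disks lies in the disk inscribed in the geodesic triangle of their centers. Hence its hyperbolic diameter is at most $\log3$. Inscribe a new circle in the interstice of each face $f$ of $B_k$. Let $w_f$ be its center in the packing of $T$, and $w'_f$ its center in the maximal packing. We get two packings of the triangulation obtained from $B_k$ by adding a vertex in each face, and the second one is still maximal. So $\dH(0,w_f)\leq \dH(0,w'_f)$.

Let $x_v$ be the point of the horodisk of $v$ closest to $0$. Since $|x_v|=1-2s_v$, we have $\dH(0,x_v)\leq\log(1/s_v)$. The geodesic triangles of the maximal packing fill a convex ideal polygon, which contains the geodesic from $0$ to the ideal center of $v$, and thus contains $x_v$. So $x_v$ lies on the boundary of the interstice of a face $f$ at $v$. Therefore
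\[
\dH(0,D_v)\leq \dH(0,w_f)+\log3\leq \dH(0,w'_f)+\log3\leq\log(9/s_v).
\]
By Lemma \ref{lower}, $D_v$ contains a disk of hyperbolic radius $\rho_0$ centered within distance $\log(9/s_v)+\rho_0$ of $0$. The claim now follows from \eqref{radius}.

Given $B_k$, the events $\{\deg(v)\geq s_v^{-2}\}$, $v\in L_k$, are independent and have probabilities at least $c's_v$. By \eqref{chain}, one of them occurs with conditional probability at least $1-e^{-c'/2}$. So almost surely this happens for infinitely many $k$, and each time we get a vertex with $\deg(v)r(v)^2\geq c^2$.
\end{proof}

In the next two proofs, $\tau_k$ is the first time that the walk from $o$ visits $L_k$. We use Theorem \ref{speed}, whose proof does not depend on this section.

\begin{proposition}\label{fast}
If $\bar q(x)\asymp1/\log x$, then for the walk on $T$ the sequence $\dH(0,z(X_n))/n$ is almost surely unbounded.
\end{proposition}

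\begin{proof}
By Theorem \ref{speed}, $\tau_k=O(k)$ almost surely. The walk up to time $\tau_k$ depends on $T$ only through $B_k$, so the variables $\deg(X_{\tau_k})$ are independent with law $q$. By the Borel--Cantelli lemma, $\frac1k\log\deg(X_{\tau_k})$ is unbounded. For $v\neq o$ we have $\dH(0,z(v))\geq\rho(v)\geq\log\deg(v)-C$.
\end{proof}

For the last example we enlarge $T$. To {\it stack} a vertex in a triangle means to join a new vertex to its three corners. First stack a vertex in every face of $T$. Then, independently for each $v\in V(T)$, choose a uniform face $f$ of $T$ at $v$. Let $c_{-1}$ be the vertex following $v$ counterclockwise around $f$, and let $c_0$ be the vertex stacked in $f$. For $i=1,\dots,\deg_T(v)$, stack $c_i$ in the triangle $(v,c_{i-1},c_{i-2})$. We call $c_i$ the {\it $i$th satellite} of $v$. Let $T^*$ be the resulting plane triangulation.

A vertex $v$ of $T$ has degree at most $4\deg_T(v)$ in $T^*$, and the new vertices have degree at most $9$. The number of new vertices per old vertex has finite mean under the unimodular law. So $T^*$ becomes unimodular after the usual biasing and rerooting \cite[Example 9.8]{AL}, and its degree has the same finite moments as that of $T$. Its packing is obtained from the packing of $T$ by inscribing circles in interstices.

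\begin{proposition}\label{small}
If $\bar q(x)\asymp1/x$, then for the walk on $T^*$ the sequence $-\frac1n\log r(X_n)$ is almost surely unbounded.
\end{proposition}

\begin{proof}
By the Descartes circle theorem, $1/r(c_i)\geq1/r(c_{i-1})+1/r(c_{i-2})$. All radii are at most $1$, so $r(c_i)\leq(2/3)^i$. Before time $\tau_k$ the walk stays within graph distance $k+1$ of $o$, so Theorem \ref{speed} again gives $\tau_k=O(k)$.

Fix a positive integer $m$. Let $A_k$ be the event that $X_{\tau_k+2}$ is a satellite, of index at least $mk$, of a vertex of $L_{k+1}$. Let $\mathcal F_k$ be generated by the degrees in $T$ and the chosen faces of the vertices of $L_0,\dots,L_k$, together with the walk up to time $\tau_k$. Then $A_k\in\mathcal F_{k+2}$, and given $\mathcal F_k$ the degrees in $T$ of the vertices of $L_{k+1}$ have law $q$.

The vertex $v=X_{\tau_k}$ has at least $\frac37\deg_T(v)$ neighbors in $L_{k+1}$, and the walk steps to each with probability at least $1/(4\deg_T(v))$. From such a neighbor $u$ with $\deg_T(u)\geq2mk$, it steps to a satellite of $u$ of index at least $mk$ with probability at least $1/8$. Hence
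\[
\Pp(A_k\mid\mathcal F_k)\geq\tfrac3{224}\,\bar q(2mk).
\]
The right side is not summable over even $k$. By the conditional Borel--Cantelli lemma, infinitely many $A_k$ occur, and on $A_k$ we have $-\log r(X_{\tau_k+2})\geq mk\log(3/2)$. As $m$ was arbitrary, the claim follows.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Proposition \ref{convergence} and Lemma \ref{support}. A bounded harmonic function satisfies $h(v)=E_v\lim_nh(X_n)$. The limit is shift-invariant, so by Proposition \ref{poisson} it is almost surely a Borel function of $\Xi$. This gives (iii).

For (iv), let $N(R)$ be the number of vertices within hyperbolic distance $R$ of $z(o)$. By the MTP and \eqref{count},
\[
\E\bigl[N(R);\ o\text{ is $M$-tame}\bigr]\leq C_Me^R .
\]
The root is $M$-tame for some $M$. So Markov's inequality and the Borel--Cantelli lemma show that almost surely $N(R)\leq R^2e^R$ for all large integers $R$. Apply Lemma \ref{entropy} to the sets of vertices within distance $an/2$ of $z(o)$.
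\end{proof}

\begin{proof}[Proof of Corollary \ref{packing}]
Apply Theorem \ref{main} to the embedding given by the hyperbolic centers. By \eqref{radius}, at most $e^{an}$ circles have Euclidean radius at least $e^{-an/2}$. So Lemma \ref{entropy} gives $r(X_n)<e^{-an/2}$ for all large $n$, and the circles converge together with their centers. The carrier is $\D$, and only finitely many radii exceed any given positive number, so the vertices accumulate at every point of $\partial\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
The first limit exists by Kingman's theorem, and $d_G\geq R^F$. So the displayed formula follows from Proposition \ref{resistance}. By \cite[Theorem 1]{AHNR2}, an ergodic nonamenable unimodular planar map of finite expected degree has nonconstant harmonic functions of finite energy. Hence $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
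The first claim is Proposition \ref{finiteenergy}. The second follows from Proposition \ref{infiniteenergy} and Lemma \ref{iid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
The first step of the walk has hyperbolic length $\rho(X_0)+\rho(X_1)$. Under the assumption of (i), this is $\hat\Pp$-integrable by \eqref{area}. Kingman's theorem gives a finite constant $\ell$, which is positive by Theorem \ref{main}(iv). By \eqref{radius}, $|\log r(v)+\dH(0,z(v))|$ is bounded by a continuous function of $\rho(v)\in(0,\infty)$. Since $\rho(X_n)$ is stationary, the convergence in probability follows.

For (ii) and (iii), take typical ergodic components of the triangulations in Propositions \ref{fast} and \ref{small}. Their moments are as claimed by Lemma \ref{iid}.
\end{proof}

\section{Further directions and open problems}

Our barriers separate the disk only because it is two-dimensional. The second walk in Proposition \ref{barriers} converges in any dimension, but it is unclear how to use this.

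\begin{quest}
Let a nonamenable unimodular random graph of finite expected degree be the tangency graph of a unimodular sphere packing in $\HH^3$. Does the walk almost surely converge to the sphere at infinity?
\end{quest}

Under a first moment alone, the hyperbolic speed can be infinite. The usual description of the dimension of harmonic measure as entropy divided by speed then has no evident meaning.

\begin{quest}
In the setting of Corollary \ref{packing}, is the law of $\Xi$ always exact dimensional? What is its dimension for the triangulation of Proposition \ref{fast}?
\end{quest}

\end{document}
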